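\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{prop}[lma]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[lma]{Remark}
\newtheorem{ntn}[lma]{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\B}{{\mathcal{B}}}
\newcommand{\one}{{\mathbf{1}}}

\title[Quotients of $L^p$-operator algebras]{A short proof of the Gardella--Thiel theorem on quotients of $L^p$-operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p\neq 2$, and let $K$ be a proper closed subset of the circle that contains an arc.
Gardella and Thiel proved that the quotient of $F^p(\Z)$ by the ideal of functions vanishing on $K$ has no isometric representation on any $L^q$-space.
We give an elementary proof, which consists in applying one Blaschke factor to high powers of the generator.
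The argument also works when $K$ merely has positive measure.
\end{abstract}

\maketitle

%==========================================================================================
\section{Introduction}

For $p\in[1,\infty)$, an \emph{$L^p$-operator algebra} is a Banach algebra that is isometrically isomorphic to a closed algebra of operators on some $L^p$-space.
When $p=2$, this property passes to quotients, by work of Cole, Lumer and Bernard.
Le Merdy \cite{LeM} and Junge \cite{Jun} obtained the corresponding results for algebras acting on quotients of subspaces of $L^p$-spaces and on subspaces of $L^p$-spaces, respectively.
Problem~3.8 of \cite{LeM} asks about $L^p$-spaces themselves.

Gardella and Thiel showed that the answer is negative for all $p\neq 2$.
Their examples come from Herz's algebra $F^p(\Z)$ of $p$-pseudofunctions \cite{Her}, which is generated by the shift $u$ on $\ell^p(\Z)$ and its inverse.
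For an open set $V\subseteq S^1$, let $I_V$ be the ideal of elements whose Gelfand transforms vanish outside $V$.
Theorem~2.5 of \cite{GTquot} states that if $p\neq2$ and $V$ is nonempty and not dense, then $F^p(\Z)/I_V$ is not an $L^q$-operator algebra for any $q\in[1,\infty)$.
The proof rests on the classification in \cite{GTisom} of the algebras generated by an invertible isometry of an $L^q$-space.
It uses this classification and a partition of unity to deduce that the Gelfand transform of $F^p(\Z)$ would be surjective, which a result of \cite{GTgroup} rules out.
Blecher and Phillips later found another counterexample to Le Merdy's question (Example~4.7 in \cite{BP}).
It concerns a different algebra and does not yield the theorem just stated.

We prove the Gardella--Thiel theorem without the classification, the partition of unity, or the result on the Gelfand transform; see Theorem~\ref{thm:main}.
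The proof compares two properties of the function
\[
b(z)=\frac{2z-1}{2-z}.
\]
If $T$ is an invertible isometry of an $L^q$-space whose spectrum is not all of $S^1$, then $b(T^n)$ is an isometry for infinitely many $n\geq 1$.
In contrast, as $n\to\infty$, the operator $b(u^n)$ multiplies the norm of each vector in $\ell^p(\Z)$ by a factor tending to the $\ell^p$-norm of the Taylor coefficients of $b$.
This norm is $1$ only for $p=2$, so testing on a single nonzero vector annihilated by $I_V$ gives a contradiction.
The only substantial theorem we quote is Tzafriri's theorem on contractive projections.
As in \cite{GTquot}, its sole purpose is to make a representation unital.

A few more lines exclude injective representations with closed range, as in Remark~2.6 of \cite{GTquot}, and do so whenever $V$ is nonempty and its complement has positive measure; see Theorem~\ref{thm:ext}.
In particular, density of $V$ does not imply representability, a point left open after Problem~2.8 of \cite{GTquot}.

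The individual tools are classical.
Lemma~\ref{lma:disjoint} is the first step in Lamperti's description of the isometries of $L^q$-spaces \cite{Lam}.
The alternative between periodicity and long strings of disjoint iterates, which drives Proposition~\ref{prop:gap}, is familiar from the spectral theory of disjointness preserving operators \cite{Are,AH}, and it also underlies \cite{GTisom}.
The use of widely separated translates in Lemma~\ref{lma:shift} goes back at least to H\"ormander \cite{Hor}.
Identities such as \eqref{eq:ficken} appear in Ficken's characterization of inner product spaces \cite{Fic}, and Foia\c{s} \cite{Foi} used M\"obius transforms of operators to recognize Hilbert spaces.
Our contribution is the way these tools are combined.

%==========================================================================================
\section{The example}

Scalars are complex, and $L^q$-spaces are taken over arbitrary measure spaces.
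By a \emph{representation} we mean a contractive homomorphism into the algebra $\B(E)$ of bounded operators on a Banach space $E$.
It need not be unital.

If $x$ is an invertible element of a unital Banach algebra and $\|x^{\pm1}\|\leq 1$, then $2-x$ and $2x-1=x(2-x^{-1})$ are invertible.
Hence so is
\begin{equation}\label{eq:b}
b(x)=(2x-1)(2-x)^{-1}=\sum_{k=0}^\infty c_kx^k,
\qquad c_0=-\frac12,\quad c_k=\frac{3}{2^{k+1}}\ \ (k\geq1).
\end{equation}

For $\xi$ and $\eta$ in an $L^q$-space, write $\xi\perp\eta$ if $\xi\eta=0$, and set $\xi\setminus\eta=\one_{\{\eta=0\}}\,\xi$.
Write $\xi\prec\eta$ if $\xi\setminus\eta=0$, that is, if the support of $\xi$ lies in that of $\eta$ up to a null set.

\begin{lma}\label{lma:disjoint}
Let $q\in[1,\infty)\setminus\{2\}$.
Every invertible isometry $T$ of an $L^q$-space preserves the relations $\perp$ and $\prec$.
\end{lma}
\begin{proof}
For $z,w\in\C$ and $q>2$, the parallelogram law and convexity of $t^{q/2}$ give
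\[
\tfrac12\big(|z+w|^q+|z-w|^q\big)\geq\big(|z|^2+|w|^2\big)^{q/2}\geq |z|^q+|w|^q.
\]
For $q<2$ both inequalities are reversed.
In either case, the outer terms agree exactly when $zw=0$.
Integrating, we see that $\xi\perp\eta$ if and only if
\[
\|\xi+\eta\|^q+\|\xi-\eta\|^q=2\|\xi\|^q+2\|\eta\|^q.
\]
Thus $T$ and $T^{-1}$ preserve $\perp$.
They then preserve $\prec$, because $\xi\prec\eta$ if and only if every $\zeta$ with $\zeta\perp\eta$ satisfies $\zeta\perp\xi$ (for the ``if'' part, take $\zeta=\xi\setminus\eta$).
\end{proof}

\begin{prop}\label{prop:gap}
Let $q\in[1,\infty)$, and let $T$ be an invertible isometry of an $L^q$-space such that $T-\lambda$ is invertible for some $\lambda\in S^1$.
Then there is $m\geq1$ such that $b(T^n)$ is an invertible isometry for every positive multiple $n$ of $m$.
\end{prop}
\begin{proof}
By \eqref{eq:b}, we need to show that $S=T^n$ satisfies
\begin{equation}\label{eq:ficken}
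\|2S\xi-\xi\|=\|2\xi-S\xi\| \qquad\text{for all }\xi.
\end{equation}
If $q=2$, the squares of both sides equal $5\|\xi\|^2-4\operatorname{Re}\langle S\xi,\xi\rangle$, so $m=1$ works.
Let $q\neq 2$.
Fix an integer $N\geq 1$ with $N^{1/q}>2\|(T-\lambda)^{-1}\|$, and put $m=N!$.
We use Lemma~\ref{lma:disjoint} throughout.

\emph{Claim: if $\xi\perp T^m\xi$, then $\xi=0$.}
Set $\xi_0=\xi$ and $\xi_k=\xi_{k-1}\setminus T^k\xi_{k-1}$ for $1\leq k\leq N$.
The supports of these functions decrease and $\xi_k\perp T^k\xi_{k-1}$, so $\xi_N\perp T^k\xi_N$ for $1\leq k\leq N$.
Hence $\xi_N,T\xi_N,\ldots,T^N\xi_N$ are pairwise disjoint, and $\eta=\sum_{k=0}^{N-1}\lambda^{-k}T^k\xi_N$ satisfies
\[
\|\eta\|=N^{1/q}\|\xi_N\|,
\qquad
\|(T-\lambda)\eta\|=\|\lambda^{1-N}T^N\xi_N-\lambda\xi_N\|\leq 2\|\xi_N\|.
\]
The choice of $N$ forces $\xi_N=0$.
Now, if $\xi_k=0$ with $k\geq 1$, then since $k$ divides $m$,
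\[
\xi_{k-1}\prec T^k\xi_{k-1}\prec T^{2k}\xi_{k-1}\prec\cdots\prec T^m\xi_{k-1}\prec T^m\xi .
\]
As also $\xi_{k-1}\prec\xi$ and $\xi\perp T^m\xi$, we get $\xi_{k-1}=0$.
Descending to $\xi_0$ proves the claim.

Let $\xi$ be arbitrary, and put $\zeta=(T^m\xi)\setminus\xi$.
From $\zeta\perp\xi$ we get $T^m\zeta\perp T^m\xi$, and hence $T^m\zeta\perp\zeta$.
By the claim, $\zeta=0$, that is, $T^m\xi\prec\xi$.
Thus $S\xi\prec\xi$ for all $\xi$ whenever $S$ is a positive power of $T^m$.
For a measurable set $F$, it follows that $S(\one_F\xi)$ vanishes off $F$ and $S(\one_{F^c}\xi)$ vanishes on $F$, so $\one_FS\xi=S(\one_F\xi)$.
Taking norms gives $\int_F|S\xi|^q=\int_F|\xi|^q$ for all $F$, whence $|S\xi|=|\xi|$ almost everywhere.
Since $|2z-w|=|2w-z|$ whenever $|z|=|w|$, this proves \eqref{eq:ficken}.
\end{proof}

We turn to the shift.

\begin{ntn}\label{ntn:A}
Let $p\in[1,\infty)$.
Define $u\in\B(\ell^p(\Z))$ by $(u\eta)(k)=\eta(k-1)$, and let $A=F^p(\Z)$ be the norm closure of the Laurent polynomials in $u$.
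Its Gelfand transform is the contractive homomorphism $\Gamma\colon A\to C(S^1)$ with $\Gamma(u)(z)=z$.
For an open set $V\subseteq S^1$, put
\[
K=S^1\setminus V,\qquad I_V=\{a\in A\colon \Gamma(a)|_K=0\},\qquad A_V=A/I_V,
\]
and let $\pi\colon A\to A_V$ be the quotient map.
\end{ntn}

A smooth function $f$ on $S^1$ has Fourier coefficients $\widehat f\in\ell^1(\Z)$.
Hence $f(u)=\sum_k\widehat f(k)u^k$ belongs to $A$, and $\Gamma(f(u))=f$.
Moreover, for every $f\in L^2(S^1)$ with $\widehat f\in\ell^p(\Z)$, we have
\begin{equation}\label{eq:fourier}
a\widehat f=\widehat{\Gamma(a)f}\qquad (a\in A).
\end{equation}
Indeed, this is clear when $a$ is a power of $u$, and each coordinate of either side is a bounded linear functional of $a$.

\begin{lma}\label{lma:shift}
Let $p\in[1,\infty)\setminus\{2\}$, and put $\rho_p=(\sum_k|c_k|^p)^{1/p}$.
Then $\rho_p\neq 1$, and
\[
\lim_{n\to\infty}\|b(u^n)\eta\|_p=\rho_p\|\eta\|_p\qquad\text{for all }\eta\in\ell^p(\Z).
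\]
\end{lma}
\begin{proof}
We have $\sum_k|c_k|^2=1$ and $0<|c_k|<1$ for all $k$, so $\rho_p\neq1$.
If $\eta$ is finitely supported and $n$ is large, the terms of $b(u^n)\eta=\sum_kc_ku^{nk}\eta$ are pairwise disjoint, and so $\|b(u^n)\eta\|_p=\rho_p\|\eta\|_p$.
The general case follows by density, since $\|b(u^n)\|\leq\sum_k|c_k|=2$.
\end{proof}

The theorem of Tzafriri mentioned in the introduction states that, for $q\in[1,\infty)$, the range of a contractive idempotent on an $L^q$-space is isometrically isomorphic to an $L^q$-space (Theorem~6 in \cite{Tza}; see also \cite{BL}).

\begin{thm}[Gardella--Thiel]\label{thm:main}
Let $p\in[1,\infty)\setminus\{2\}$, and let $V\subseteq S^1$ be open, nonempty and not dense.
Then for every $q\in[1,\infty)$, the algebra $A_V$ has no isometric representation on an $L^q$-space.
\end{thm}
\begin{proof}
Suppose that $\varphi$ is such a representation.
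Restricting the operators $\varphi(x)$ to the range of the contractive idempotent $\varphi(1)$ does not change their norms, so by Tzafriri's theorem we may take $\varphi$ to be unital.
Then $T=\varphi(\pi(u))$ is an invertible isometry.
Pick $\lambda\in V$ and a smooth function $h$ on $S^1$ with $(z-\lambda)h(z)=1$ for $z\in K$.
Since $(u-\lambda)h(u)-1\in I_V$, the operator $T-\lambda$ is invertible.
By Proposition~\ref{prop:gap}, there is $m\geq1$ such that $\varphi(\pi(b(u^n)))=b(T^n)$ is an invertible isometry for $n=m,2m,3m,\ldots$

Since $K$ contains an arc, it supports a nonzero smooth function $f$.
Put $\eta=\widehat f\in\ell^p(\Z)$.
By \eqref{eq:fourier}, the ideal $I_V$ annihilates $\eta$, and hence all of $A\eta$.
Therefore $\|a\xi\|_p\leq\|\pi(a)\|\,\|\xi\|_p$ for $a\in A$ and $\xi\in A\eta$.
For invertible $a\in A$, this gives
\begin{equation}\label{eq:twosided}
\|\pi(a^{-1})\|^{-1}\|\eta\|_p\leq\|a\eta\|_p\leq\|\pi(a)\|\,\|\eta\|_p.
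\end{equation}
Take $a=b(u^n)$ with $n=m,2m,3m,\ldots$
As $\varphi$ is isometric, $\|\pi(a^{\pm1})\|=1$, so $\|b(u^n)\eta\|_p=\|\eta\|_p\neq0$ for all these $n$.
This contradicts Lemma~\ref{lma:shift}.
\end{proof}

The arc was needed only to produce $\eta$, and a bounded distortion of norms can be defeated by iterating Lemma~\ref{lma:shift}.
These observations give a stronger statement.

\begin{thm}\label{thm:ext}
Let $p\in[1,\infty)\setminus\{2\}$, and let $V\subseteq S^1$ be a nonempty open set whose complement $K$ has positive Lebesgue measure.
Then for every $q\in[1,\infty)$, the algebra $A_V$ has no injective representation with closed range on an $L^q$-space.
\end{thm}
\begin{proof}
If $\varphi$ is such a representation, there is $C>0$ with $\|x\|\leq C\|\varphi(x)\|$ for all $x\in A_V$.
The first paragraph of the previous proof applies unchanged and provides $m$.
Let $G$ be the group of invertible elements of $A$ generated by $b(u^m),b(u^{2m}),\ldots$
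Since $\varphi\circ\pi$ maps $G$ to invertible isometries, $\|\pi(a)\|\leq C$ for all $a\in G$.

Put $r=\max\{p,p/(p-1)\}$ if $p>1$, and $r=3$ if $p=1$.
The norm of a Laurent polynomial in the shift on $\ell^r(\Z)$ is at most its norm on $\ell^p(\Z)$.
For $1<p<2$ this follows by transposing and reflecting $\Z$, and for $p=1$ it is the triangle inequality.
So $A$ acts contractively on $\ell^r(\Z)$, with $u$ acting as the shift, and \eqref{eq:fourier} holds for this action by the same argument.
As $r>2$, the nonzero vector $\eta=\widehat{\one_K}\in\ell^2(\Z)$ lies in $\ell^r(\Z)$.
It is annihilated by $I_V$, so \eqref{eq:twosided} holds for the $\ell^r$-norm.
Consequently, the closure $D$ of $\{\|a\eta\|_r\colon a\in G\}$ is a nonempty compact subset of $(0,\infty)$.
Applying Lemma~\ref{lma:shift} with exponent $r$ to the vectors $a\eta$ shows that $\rho_rD\subseteq D$.
This is impossible, because $\rho_r\neq1$.
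\end{proof}

\begin{rmk}
If $K$ is a Cantor set of positive measure, then $V$ is dense, and yet $A_V$ is not an $L^q$-operator algebra for any $q\in[1,\infty)$.
Some condition on the size of $K$ is necessary, since $A_V=\C$ when $K$ is a point.
We do not determine which null sets $K$ give $L^p$-operator algebras, so Problem~2.8 of \cite{GTquot} is not settled here.
\end{rmk}

%==========================================================================================
\end{document}
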